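\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{\bf Sharp instantaneous shrinking and self-similar single point extinction for viscous Hamilton-Jacobi equations with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $2N/(N+1)<p\le2$ and $0<q<p-1$, the equation $\partial_tu-\Delta_pu+|\nabla u|^q=0$ in $(0,\infty)\times\real^N$ is shown to have a unique backward self-similar solution with a non-increasing and compactly supported profile. This solution governs the extinction of \emph{every} radially non-increasing solution whose support becomes bounded before it vanishes: convergence takes place in self-similar variables, with an algebraic rate. In particular, \emph{single point extinction} occurs without any further condition on the shape of the initial datum, and both the extinction rate and the shrinking rate of the support are exact and universal. We also prove that \emph{instantaneous shrinking} takes place as soon as $u_0(x)=o(|x|^{-q/(1-q)})$ as $|x|\to\infty$, and that this condition is necessary for radially non-increasing data.
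\end{abstract}

\section{Introduction and results}\label{sec1}

This paper describes the final stage of the evolution of non-negative solutions to
\begin{equation}\label{eq1}
\partial_tu-\Delta_pu+|\nabla u|^q=0,\qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
where $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, the initial condition satisfies
\begin{equation}\label{IC}
u(0)=u_0\in W^{1,\infty}(\real^N),\qquad u_0\ge0,\qquad u_0\not\equiv0,
\end{equation}
and the exponents are always taken in the range
\begin{equation}\label{exp}
p_c:=\frac{2N}{N+1}<p\le2,\qquad 0<q<p-1.
\end{equation}
The positivity set and the extinction time of $u$ are
$$
\cP(t):=\{x\in\real^N:u(t,x)>0\},\qquad T_e:=\sup\{t\ge0:\cP(t)\ne\emptyset\}.
$$
When $T_e<\infty$, the extinction set $\mathcal E(u)$ consists of the limits of sequences $x_j\in\cP(t_j)$ with $t_j\to T_e$. The following exponents appear throughout:
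\begin{equation}\label{ab}
\alpha:=\frac{p-q}{p-2q},\qquad \beta:=\frac{p-1-q}{p-2q},\qquad \omega:=\frac\alpha\beta,\qquad \sigma:=\frac q{1-q}.
\end{equation}

Finite time extinction for \eqref{eq1} was established in \cite{BLS01,BLSS02,Gi05} for $p=2$ and in \cite{IL12} for $p<2$. Its mechanism in the range \eqref{exp} was investigated by Iagar, Lauren\c cot, and Stinner in \cite{ILS}, which is the closest work to ours. They prove that $\cP(t)$ is bounded for all $t>0$ if $u_0(x)=O(|x|^{-\vartheta})$ for some $\vartheta>\sigma$ \cite[Theorem~1.1]{ILS}. They also obtain single point extinction for a special class of data \cite[Theorem~1.4]{ILS}: $u_0$ has to be $C^1$-smooth, radially non-increasing, supported in a ball $B(0,R_0)$, bounded by an explicit multiple of $|x-x_0|^\omega$ for each $x_0\in\partial B(0,R_0)$, and such that $|\nabla u_0^{1/\omega}(x)|\ge\delta_0|x|^{\omega-1}$ in $B(0,R_0)$. For such data and $t$ close to $T_e$,
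\begin{equation}\label{old}
B\big(0,\varrho_1(T_e-t)^{1/(\omega(1-q))}\big)\subseteq\cP(t)\subseteq B\big(0,\varrho_2(T_e-t)^{p\beta/(2\omega)}\big).
\end{equation}
The two exponents in \eqref{old} lie strictly on either side of $\beta$. There is a similar gap in the bounds
\begin{equation}\label{old2}
c(T_e-t)^{1/(1-q)}\le\|u(t)\|_\infty\le C_\e(T_e-t)^{\alpha-\e}
\end{equation}
of \cite[Proposition~5.1]{ILS}, where $\e=0$ is reached only for $p=2$ \cite[Proposition~5.2]{ILS}.

Later contributions deal with larger values of $q$. For $q=p-1$, convergence of radially non-increasing solutions to a separate variables solution is proved in \cite{IL17} by means of a variational structure specific to that exponent. For $p-1<q<p/2$, optimal extinction rates are derived in \cite{IL18} and self-similar profiles are constructed in \cite{IL24}. In the range \eqref{exp}, the optimal upper bound in \eqref{old2} and the shrinking rate of the support are pointed out as open questions in \cite{IL18}, and we are not aware of any result on the extinction profile. For comparison, single point extinction with a zero order absorption is studied in \cite{FH} and, together with its profile in one space dimension, in \cite{FV,FGV}.

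\bigskip

\noindent\textbf{Main results.} The first result relates the time needed for the support to become bounded to the quantity
$$
\ell:=\limsup_{|x|\to\infty}|x|^\sigma u_0(x)\in[0,\infty].
$$

\begin{theorem}[Sharp instantaneous shrinking]\label{th.inst}
There are positive constants $c_1$ and $C_1$, depending only on $p$ and $q$, such that the solution $u$ to \eqref{eq1}-\eqref{IC} has the following properties.
\begin{itemize}
\item[(a)] If $t_1>C_1\ell^{1-q}$, then there is $\varrho>0$ such that $\cP(t)\subseteq B(0,\varrho)$ for all $t\ge t_1$.
\item[(b)] If $u_0$ is radially non-increasing, then $\cP(t)=\real^N$ for $0<t<c_1\ell^{1-q}$.
\end{itemize}
Thus instantaneous shrinking takes place whenever $\ell=0$ and, for radially non-increasing data, only in that case.
\end{theorem}

Here and below, ``radially non-increasing'' includes radial symmetry. We next introduce the special solution which describes the extinction.

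\begin{theorem}[The self-similar solution]\label{th.ss}
There are $Y>0$ and a function $f\in C^2([0,\infty))$, which is positive and decreasing on $[0,Y)$ and vanishes on $[Y,\infty)$, such that, setting
\begin{equation}\label{U}
U(\tau,x):=\tau^\alpha f(|x|\tau^{-\beta})\ \text{ for }\tau>0,\qquad U(\tau,x):=0\ \text{ for }\tau\le0,
\end{equation}
the function $(t,x)\mapsto U(T-t,x)$ solves \eqref{eq1} for every $T>0$. No other non-zero, non-increasing, compactly supported Lipschitz profile gives a solution of this form.
\end{theorem}

The main result of the paper is the following.

\begin{theorem}[Universal single point extinction]\label{th.main}
There is $\delta>0$, depending only on $N$, $p$, and $q$, with the following property. Let $u_0$ satisfy \eqref{IC} and be radially non-increasing. Assume that $\cP(t_0)\neq\real^N$ for some $t_0\in[0,T_e)$, which is the case if $\ell=0$. Then $T_e<\infty$ and there is $C>0$ such that, for $t<T_e$ close to $T_e$ and $x\in\real^N$,
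\begin{equation}\label{sandwich}
U\Big(\frac{T_e-t}{\chi(t)},x\Big)\le u(t,x)\le U\big(\chi(t)(T_e-t),x\big),\qquad \chi(t):=1+C(T_e-t)^\delta,
\end{equation}
and
\begin{equation}\label{conv}
\big\|(T_e-t)^{-\alpha}u\big(t,(T_e-t)^\beta\,\cdot\,\big)-f(|\cdot|)\big\|_{W^{1,\infty}(\real^N)}\le C(T_e-t)^\delta.
\end{equation}
In particular, $\mathcal E(u)=\{0\}$ and $\cP(t)=B(0,R(t))$ with
$$
\frac{R(t)}{(T_e-t)^\beta}=Y+O\big((T_e-t)^\delta\big),\qquad
\frac{\|u(t)\|_\infty}{(T_e-t)^\alpha}=f(0)+O\big((T_e-t)^\delta\big).
$$
\end{theorem}

Theorem~\ref{th.main} removes all the assumptions of \cite[Theorem~1.4]{ILS} on the shape of $u_0$ except radial monotonicity, and it replaces \eqref{old} and \eqref{old2} by exact asymptotics. Its assumption on $\cP(t_0)$ is also necessary for \eqref{sandwich}. Radially non-increasing solutions therefore obey an alternative: either they are positive everywhere for all $t<T_e$, or they vanish at the origin like $U$.

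Radial monotonicity is used in an essential way, and we do not determine the profile for general data. The optimal upper bound, however, requires no symmetry.

\begin{proposition}[Optimal upper bound]\label{prop.ub}
Let $u$ solve \eqref{eq1}-\eqref{IC} and assume that $\cP(t_0)$ is bounded for some $t_0\in[0,T_e)$. Then there is $C>0$ such that $\|u(t)\|_\infty\le C(T_e-t)^\alpha$ for $t\in[0,T_e]$.
\end{proposition}

Let us outline the proof of Theorem~\ref{th.main}. For each $\lambda>0$, the graphs of the functions $\lambda U(\tau,\cdot)$, $\tau>0$, foliate the quarter plane. We show that $u(t)$ is steeper than these leaves for some $\lambda<1$ and flatter for some $\lambda>1$, and that both values of $\lambda$ can be driven to $1$ as $t\to T_e$. This relies on one structural property of $U$: the ratio $|\nabla U|^q/\partial_\tau U$ increases with $|x|$. Constructing a profile with this property is the other main part of the work.

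Comparing slopes with those of a family of special solutions is a classical idea in intersection comparison \cite{Ga04}. The auxiliary function used in \cite{ILS}, which goes back to \cite{FML,FH}, also bounds the slope in terms of $|x|$ and $u$. We implement the comparison by a two-point maximum principle, in the spirit of Kruzhkov \cite{Kr67} and of Andrews and Clutterbuck \cite{AC09}. This applies directly to viscosity solutions, so that no regularization of \eqref{eq1} is needed.

\bigskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec.wp} gathers the known results that we use, and Theorem~\ref{th.inst} is proved in Section~\ref{sec.inst}. The profile $f$ is constructed in Section~\ref{sec.ss}. Section~\ref{sec.single} contains the proof of Theorem~\ref{th.main}, from which the uniqueness of $f$ follows. Proposition~\ref{prop.ub} is proved in Section~\ref{sec.ub}.

\medskip

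\noindent\textbf{Notation.} We set
$$
m:=p-1,\qquad p':=\frac pm,\qquad \mu:=\frac1{m-q}=\omega-1,
$$
and note that $0<q<m\le1$, $\alpha>1$, $\omega>p'\ge2$, and
$$
\alpha-\beta=\beta\mu=\frac{\alpha}{p-q},\qquad \alpha-1=q(\alpha-\beta)=m(\alpha-\beta)-\beta.
$$
We write $\cL z:=\partial_tz-\Delta_pz+|\nabla z|^q$ and identify radial functions with functions of $r=|x|$. The positive constants $c$ and $C$ may change from line to line.

\section{Well-posedness}\label{sec.wp}

Solutions are understood in the viscosity sense of \cite{OS97}, see \cite[Definition~6.1]{IL12}. Let $\mathcal F$ be the set of functions $F\in C^2([0,\infty))$ such that $F(0)=F'(0)=F''(0)=0$, $F''>0$ in $(0,\infty)$, and $F'(r)^{p-2}F''(r)\to0$ as $r\to0$. Every $F\in\mathcal F$ is $o(r^{p'})$ as $r\to0$, and $r^s$ belongs to $\mathcal F$ for $s>p'$. A $C^2$-smooth function $\psi$ is \emph{admissible} if, near each point $(t_0,x_0)$ where $\nabla\psi=0$,
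$$
|\psi(t,x)-\psi(t_0,x_0)-\partial_t\psi(t_0,x_0)(t-t_0)|\le F(|x-x_0|)+o(|t-t_0|)
$$
for some $F\in\mathcal F$. A continuous function $u$ is a \emph{subsolution} if, at every local maximum point of $u-\psi$ with $\psi$ admissible, $\cL\psi\le0$ when $\nabla\psi\ne0$ and $\partial_t\psi\le0$ when $\nabla\psi=0$. \emph{Supersolutions} are defined with local minima and the reverse inequalities.

The comparison principle \cite[Theorem~3.9]{OS97} states that a bounded subsolution and a bounded supersolution which are ordered on the parabolic boundary of a cylinder are ordered inside. We apply it to uniformly continuous functions, the base of the cylinder being $\real^N$, a ball, or the exterior of a ball. We also use the following facts.

\begin{proposition}\label{prop.wp}
The problem \eqref{eq1}-\eqref{IC} has a unique non-negative solution $u$, which is bounded and continuous and belongs to $L^\infty(0,\infty;W^{1,\infty}(\real^N))$. It satisfies $0\le u\le\|u_0\|_\infty$, solves \eqref{eq1} in the sense of distributions, and is a classical solution if $p=2$. Moreover:
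\begin{itemize}
\item[(a)] if $u_0$ is radially non-increasing, then so is $u(t)$ for all $t>0$;
\item[(b)] if $u_0$ is compactly supported, then $T_e<\infty$ and
\begin{equation}\label{grad}
\|\nabla u^{1/\omega}(t)\|_\infty\le C\big(1+\|u_0\|_\infty^{1/(p\alpha)}t^{-1/p}\big),\qquad t>0.
\end{equation}
\end{itemize}
\end{proposition}

These results come from \cite{GGK03,Gi05,IL12} and are collected in \cite[Section~2]{ILS}. The estimate \eqref{grad} is \cite[Theorem~1.3(v)]{IL12} for $p<2$ and \cite[Proposition~A.1]{ILS} for $p=2$.

The critical points of our barriers are handled as in \cite[Section~2]{IL18}.

\begin{lemma}\label{lem.bar}
Let $z$ be a $C^1$-smooth function which is $C^2$-smooth in $x$ wherever $\nabla z\ne0$.
\begin{itemize}
\item[(a)] If $\cL z\le0$ where $\nabla z\ne0$ and $\partial_tz\le0$ where $\nabla z=0$, then $z$ is a subsolution.
\item[(b)] Assume that $\cL z\ge0$ where $\nabla z\ne0$ and that, at each point $(t_0,x_0)$ where $\nabla z=0$, either $\partial_tz\ge0$ or $z(t_0,x)\le z(t_0,x_0)-c|x-x_0|^{p'}$ for $x$ near $x_0$ and some $c>0$. Then $z$ is a supersolution.
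\end{itemize}
\end{lemma}

\begin{proof}
At a contact point, $z$ and the test function have the same first derivatives, and their spatial Hessians are ordered if $\nabla z\ne0$. In the last case of (b), no admissible function touches $z$ from below, since the elements of $\mathcal F$ are $o(r^{p'})$.
\end{proof}

We record for later use that
\begin{equation}\label{parab}
-\Delta_p\big(-a|x|^{p'}\big)=N(p'a)^m,\qquad x\ne0,\quad a>0.
\end{equation}

\section{Instantaneous shrinking}\label{sec.inst}

\begin{proof}[Proof of Theorem~\ref{th.inst}]
(a) Set $C_1:=4/((1-q)\sigma^q)$ and let $t_1>C_1\ell^{1-q}$. For $r\ge R$, with $R\ge1$ to be chosen, define
$$
V(t,r):=\Big(\frac{t_1-t}{C_1}\Big)_+^{1/(1-q)}r^{-\sigma},\qquad W(r):=b(\varrho-r)_+^\omega,
$$
where $b>0$ is given by $m\mu(b\omega)^{m-q}=1/2$ and $\varrho>R$ by $W(R)=\|u_0\|_\infty$. Both functions are convex and non-increasing in $r$. Let $g_V:=-\partial_rV$ and $g_W:=-W'$. Since $q(\sigma+1)=\sigma$, we have
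$$
\partial_tV=-\tfrac14g_V^q,\qquad \partial_r(-g_V^m)=\frac{m(\sigma+1)}r\,g_V^m,\qquad \partial_r(-g_W^m)=\tfrac12g_W^q.
$$
We take $R$ so large that $m(\sigma+1)g_V^{m-q}\le r/4$ and $u_0(x)\le V(0,|x|)$ for $r=|x|\ge R$ and $t\ge0$. The latter is possible because $(t_1/C_1)^{1/(1-q)}>\ell$.

Let $\Sigma:=V+W$. Where $\partial_r\Sigma\ne0$, the convexity of $V$ and $W$ and the inequality $m\le1$ give
$$
\Delta_p\Sigma\le m(g_V+g_W)^{m-1}(\partial_r^2V+W'')\le\partial_r(-g_V^m)+\partial_r(-g_W^m)\le\tfrac14g_V^q+\tfrac12g_W^q.
$$
As $|\nabla\Sigma|^q\ge(g_V^q+g_W^q)/2$, we obtain $\cL\Sigma\ge0$ there. Where $\partial_r\Sigma=0$, we have $t\ge t_1$ and $\partial_t\Sigma=0$. By Lemma~\ref{lem.bar}, $\Sigma$ is a supersolution in $\{|x|>R\}$, and it dominates $u$ for $t=0$ and for $|x|=R$. Hence $u\le\Sigma$ for $|x|\ge R$, so that $u(t,x)=0$ for $t\ge t_1$ and $|x|\ge\varrho$.

\medskip

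(b) Let $0<\ell'<\ell$. There is a sequence $r_j\to\infty$ such that $u_0\ge\eta_j:=\ell'r_j^{-\sigma}$ in $B(0,r_j)$. Set
$$
\Pi_j(t,x):=\eta_j\Big(1-\frac{|x|^{p'}}{r_j^{p'}}\Big)-2\Big(\frac{p'\eta_j}{r_j}\Big)^qt
=\eta_j\Big(1-\frac{|x|^{p'}}{r_j^{p'}}-\frac{2(p')^q\,t}{(\ell')^{1-q}}\Big).
$$
By \eqref{parab}, for $0<|x|<r_j$ and $j$ large,
$$
\cL\Pi_j\le\frac N{r_j}\Big(\frac{p'\eta_j}{r_j}\Big)^m-\Big(\frac{p'\eta_j}{r_j}\Big)^q\le0.
$$
Since $\partial_t\Pi_j<0$, the function $\Pi_j$ is a subsolution in $(0,\infty)\times B(0,r_j)$. It lies below $u$ on the parabolic boundary, and thus inside. Given $x\in\real^N$ and $t<(\ell')^{1-q}/(2(p')^q)$, we conclude that $u(t,x)\ge\Pi_j(t,x)>0$ for $j$ large. Letting $\ell'\to\ell$ proves (b) with $c_1:=1/(2(p')^q)$.
\end{proof}

\section{The self-similar solution}\label{sec.ss}

Writing $g:=-f'$ and $w:=g^m$, the function $U(T-t,x)$ solves \eqref{eq1} where $g>0$ exactly when
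\begin{equation}\label{ode}
w'+\frac{N-1}y\,w+\kappa g^q=\phi,\qquad \phi:=\alpha f+\beta yg,
\end{equation}
holds with $\kappa=1$. As in \cite{IL24}, a scaling turns the shooting parameter $f(0)$ into the coefficient $\kappa$. Indeed, if $f$ solves \eqref{ode} for some $\kappa>0$, then
\begin{equation}\label{resc}
y\mapsto af\big(a^{(2-p)/p}y\big),\qquad a:=\kappa^{-p/(p-2q)},
\end{equation}
solves it for $\kappa=1$. We look for a compactly supported profile for which $g^q/\phi$ is increasing.

\subsection{The shooting problem}

For $\kappa\ge0$, consider \eqref{ode} together with $f'=-g$, $g=w_+^{1/m}$, $f(0)=1$, and $w(0)=0$. Equivalently,
\begin{equation}\label{int}
f(y)=1-\int_0^yg(s)\,ds,\qquad \frac{w(y)}y=\int_0^1s^{N-1}(\phi-\kappa g^q)(sy)\,ds.
\end{equation}
A local solution exists by Schauder's theorem. The map $w\mapsto w_+^{1/m}$ is locally Lipschitz continuous, while $(N-1)w/y$ and $\kappa w_+^{q/m}$ are non-decreasing in $w$. Therefore, for two bounded solutions with parameters $\kappa_1$ and $\kappa_2$ on a compact interval, $d:=|f_1-f_2|+|w_1-w_2|$ satisfies $d'\le C(d+|\kappa_1-\kappa_2|)$ almost everywhere. Uniqueness and continuous dependence follow. By \eqref{ode} and \eqref{int}, $w/y$ and $w'$ are continuous in $(y,\kappa)$ up to $y=0$, where they equal $\alpha/N$.

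Let $[0,Y)$, with $Y=Y(\kappa)\le\infty$, be the maximal interval on which the solution exists and $f>0$. Then $w>0$ in $(0,Y)$, because $w'=\alpha f>0$ at a first positive zero of $w$. In particular the solution is smooth in $(0,Y)$. Also $w\le(\alpha+\beta)y$ there by \eqref{int}. So, if $Y<\infty$, the solution extends beyond $Y$ and $f(Y)=0$.

We denote $y\,d/dy$ by a dot, set $n:=(N-1)/m$, and introduce on $(0,Y)$
\begin{gather*}
Z:=\frac{yg}f,\qquad E:=\frac{\dot g}g,\qquad Q:=1+E+Z,\qquad \theta:=\frac{\beta yg}\phi=\frac Z{\omega+Z},\\
k:=\frac{g^q}\phi,\qquad S:=\frac{\dot k}k,\qquad X:=\kappa yg^{q-m},\qquad H:=\frac{y\phi}w>0.
\end{gather*}
Equation \eqref{ode} reads $H=m(E+n)+X$. Direct differentiation gives $\dot\phi=\theta(E-\mu)\phi$ and
\begin{equation}\label{Zdot}
\dot Z=ZQ,\qquad \dot\theta=\theta(1-\theta)Q,\qquad \dot X=X\Big(1-\frac E\mu\Big),\qquad \dot H=H\Big(1-\frac E\mu-S\Big).
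\end{equation}
Since $S=qE-\dot\phi/\phi$ and $\theta(\omega+Z)=Z$, we have
\begin{equation}\label{S}
S=q\mu-(q-\theta)(\mu-E)=(1-q)Z-q+(q-\theta)Q,
\end{equation}
and the identity $m\dot E=\dot H-\dot X$ becomes
\begin{equation}\label{Edot}
\dot E=(E+n)\Big(1-\frac E\mu\Big)-\frac{HS}m.
\end{equation}
As $y\to0$, we have $Z\to0$, $E\to1/m<\mu$, $Q\to p'$, and $S\to q/m$. At a point where $E=\mu$, \eqref{S} and \eqref{Edot} give $S=q\mu$ and $\dot E<0$. Consequently,
\begin{equation}\label{Emu}
E<\mu\quad\text{ in }(0,Y).
\end{equation}
Finally, \eqref{S} gives $\theta(\mu-E)=S-qE$, whence
\begin{equation}\label{Q}
(1-\theta)Q=1+(1-q)E+S.
\end{equation}
Differentiating \eqref{S} and using these two identities and \eqref{Edot}, we find
\begin{align*}
\dot S&=\dot\theta(\mu-E)+(q-\theta)\dot E\\
&=(S-qE)\big(1+(1-q)E+S\big)+(E+n)\Big(q-\frac S\mu\Big)-\frac{(q-\theta)HS}m,
\end{align*}
that is,
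\begin{equation}\label{Sdot}
\dot S=q\big[n-(1-q)E^2\big]+bS
\end{equation}
for some function $b$ which is smooth in $(0,Y)$.

\begin{lemma}\label{lem.SQ}
Let $\kappa>0$. If $Y<\infty$ and $Q\ge0$ in $(0,Y)$, then $S>0$ and $Q>0$ in $(0,Y)$.
\end{lemma}

\begin{proof}
We first show that $Q$ and $S$ have no common zero. At such a point $\dot Z=0$, and $\dot Q=0$ because $Q\ge0$. Thus $\dot E=0$, and $E=-n$ by \eqref{Edot} and \eqref{Emu}. Regard $H$ as a given function of $y$, and the first equation of \eqref{Zdot} together with \eqref{Edot} as a system for $(Z,E)$. A point $(Z,E)$ where $Q=S=E+n=0$ is a constant solution of this system. By uniqueness $Z$ is a positive constant, which contradicts $Z(0+)=0$.

Next, $Z=-yf'/f$ is non-decreasing and $f(Y)=0$, so that $Z\to\infty$ and $\theta\to1$ as $y\to Y$. By \eqref{S} and \eqref{Emu}, $S$ is positive near $Y$, as well as near $0$. Assume that $S$ vanishes somewhere, and let $y_1\le y_2$ be its first and last zeros. At both points, \eqref{S} gives
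$$
\theta<q,\qquad E=-\frac{\mu\theta}{q-\theta}<0.
$$
Since $\dot S(y_1)\le0\le\dot S(y_2)$, we infer from \eqref{Sdot} that
$$
(1-q)E(y_1)^2\ge n\ge(1-q)E(y_2)^2,
$$
and therefore $\theta(y_1)\ge\theta(y_2)$. But $\theta$ is non-decreasing, and $\dot\theta(y_1)>0$ by the first step. Hence $y_1=y_2$ is a minimum point of $S$, at which $n=(1-q)E^2$. At this point \eqref{Q} yields $E+n=E(1-\theta)Q<0$, so that $\dot E<0$ by \eqref{Edot}. Differentiating \eqref{Sdot} then gives $\ddot S=-2q(1-q)E\dot E<0$, a contradiction. Thus $S>0$.

Finally, assume that $Q$ vanishes at some point. There $\dot Q=\dot Z=\dot E=\dot\theta=\dot S=\ddot Z=0$ and $\dot H=\dot X$, and $\dot X>0$ by \eqref{Zdot} and \eqref{Emu}. Differentiating \eqref{Edot} gives $\ddot Q=\ddot E=-\dot XS/m<0$, which contradicts $Q\ge0$.
\end{proof}

\subsection{Existence of a compactly supported profile}

We define
$$
\cA:=\{\kappa\ge0:\ Y<\infty,\ g(Y)>0,\ \text{and }Q>0\text{ in }(0,Y)\}.
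$$

\begin{lemma}\label{lem.A}
The set $\cA$ contains $0$ and is open in $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\kappa=0$, so that $X=0$. We use $p>p_c$ in the equivalent form $(2-p)(N-p)<pm$. At a first zero of $Q$, we would have $E=-1-Z$ and $0<H=N-p-mZ$, hence $(2-p)Z<p$. By \eqref{S} and \eqref{Edot},
$$
m\dot Q=m\dot E=H\Big(1-\frac E\mu-S\Big)=H\big(p-(2-p)Z\big)>0,
$$
which is impossible. Thus $Q>0$.

Next, $y^{N-1}w$ is increasing by \eqref{ode}, so that $g(Y)>0$ if $Y<\infty$. If $Y=\infty$, the same monotonicity gives
$$
f(y)\ge\int_y^{2y}g(s)\,ds\ge cy^{-(N-p)/m},\qquad y\ge1.
$$
However, $w\ge\alpha yf/N$ by \eqref{int}, that is, $-f'\ge c(yf)^{1/m}$. This implies $f\le Cy^{-p/(2-p)}$ if $p<2$ and $f\le e^{-cy^2}$ if $p=2$, which contradicts the lower bound. Hence $0\in\cA$.

For $\kappa\in\cA$, the function $f$ changes sign at $Y$, and $fQ=f(1+E)+yg$ is positive on the closed interval $[0,Y]$. Both $w/y$ and $fQ$ then remain positive on a slightly larger interval, also for nearby values of $\kappa$, by continuous dependence. So $\cA$ is open.
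\end{proof}

\begin{lemma}\label{lem.L}
Let $Z_1:=\sigma(1+\omega)/2>\sigma$. For each $\kappa_0>0$ there is $L>0$ such that, for all $\kappa\in\cA\cap[\kappa_0,\infty)$, there is $\bar y\in(0,Y)$ with $\bar y\le L$ and $Z(\bar y)\ge Z_1$.
\end{lemma}

\begin{proof}
For $\kappa\in\cA$, the function $Z$ increases from $0$ to $\infty$. Let $I$ be the interval where $Z_1\le Z\le\sigma\omega$, and let $|I|$ be its length in the variable $\log y$. On $I$ we have $\theta\le q$. By \eqref{S}, \eqref{Emu}, and the positivity of $Q$,
$$
S\ge(1-q)Z_1-q=\frac{q\mu}2,\qquad -1-\sigma\omega\le E\le\mu,\qquad Q\le C\quad\text{ on }I,
$$
where the constants in this proof depend only on $N$, $p$, and $q$. Since $\dot Z=ZQ$, we have $|I|\ge c$. Integrating \eqref{Edot} over $I$ gives $\int_IH\,d(\log y)\le C(1+|I|)$. There is thus $\bar y\in I$ such that $H(\bar y)\le C$, and then $X(\bar y)\le C$ as well. At $\bar y$, the bound on $X$ reads $g\ge c(\kappa\bar y)^\mu$, while $\beta\bar y^2g^{1-m}=\theta H\le C$. Hence $\bar y^2(\kappa\bar y)^{\mu(1-m)}\le C$, and the claim follows.
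\end{proof}

\begin{proposition}\label{prop.ex}
There is $\kappa_*>0$ for which $Y<\infty$, $g(Y)=0$, and $Q$ and $S$ are positive in $(0,Y)$.
\end{proposition}

\begin{proof}
We first check that $\cA$ is bounded. Let $L$ correspond to $\kappa_0=1$ in Lemma~\ref{lem.L}, and fix $\eta>0$ with $2L\eta<\min\{1,Z_1\}$. Assume that $\kappa\in\cA$ satisfies $\kappa\ge1$ and $\kappa\eta^q>\alpha+\beta L\eta$. By \eqref{ode}, $w'<0$ at any point of $(0,\bar y]$ where $g=\eta$. Thus $g<\eta$ and $f\ge1/2$ on $(0,\bar y]$, so that $Z(\bar y)\le2L\eta<Z_1$, a contradiction.

By Lemma~\ref{lem.A}, $\kappa_*:=\inf([0,\infty)\setminus\cA)$ is then positive and finite, $\kappa_*\notin\cA$, and $(0,\kappa_*)\subset\cA$. Lemma~\ref{lem.SQ} and continuous dependence imply that, for $\kappa=\kappa_*$, we have $Q\ge0$ and $S\ge0$ in $(0,Y)$.

Assume for contradiction that $Y(\kappa_*)=\infty$. Applying Lemma~\ref{lem.L} with $\kappa_0=\kappa_*/2$ and letting $\kappa\nearrow\kappa_*$, we find that $Z\ge Z_1$ for $y$ large. Hence $\theta\ge c$ and $f\le Cy^{-Z_1}$ for $y$ large. The mean value theorem provides $y_j\to\infty$ with $g(y_j)\le Cy_j^{-Z_1-1}$, and
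$$
\frac1{k(y_j)}=\frac{\beta y_jg(y_j)^{1-q}}{\theta(y_j)}\le Cy_j^{q-(1-q)Z_1}\longrightarrow0.
$$
As $k$ is non-decreasing, $k\to\infty$, and \eqref{ode} gives $w'\le-\kappa_*w^{q/m}/2$ for $y$ large. Since $q<m$, this forces $w$ to vanish at a finite point, a contradiction.

Therefore $Y<\infty$, and Lemma~\ref{lem.SQ} gives $Q>0$ and $S>0$. Since $\kappa_*\notin\cA$, we must have $g(Y)=0$.
\end{proof}

\subsection{Properties of the profile}

From now on, $f$ is the profile of Proposition~\ref{prop.ex}, rescaled by \eqref{resc} so that $\kappa=1$ and extended by zero beyond its first zero, still denoted by $Y$. The scaling preserves \eqref{Zdot}--\eqref{Emu} and the signs of $Q$ and $S$. We set
$$
h:=\frac f\phi=\frac1{\alpha+\beta Z}\in(0,1),\qquad \gamma:=\frac{p-q}m,
$$
and note that
\begin{equation}\label{gam}
0<\frac{1-\beta\gamma}\alpha=\frac{q(1-q)}{m(p-q)}<1-q.
\end{equation}

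\begin{lemma}\label{lem.f}
The function $f$ belongs to $C^2([0,\infty))$, $k(0)=0$, $k(y)\to\infty$ as $y\to Y$, and
\begin{equation}\label{fb}
f(y)\le C(Y-y)^\omega,\qquad g(y)\ge cy^{1/m}f(y)^{1/(p-q)},\qquad y\in[0,Y].
\end{equation}
Moreover, there is $C_0=C_0(N,p,q)$ such that, for $0\le y_1<y_2<Y$,
\begin{equation}\label{key}
0\le h(y_1)-h(y_2)\le\log\frac{f(y_1)}{f(y_2)}\le C_0\,y_2^\gamma\big(k(y_2)-k(y_1)\big).
\end{equation}
\end{lemma}

\begin{proof}
As $y\to0$, we have $g\sim(\alpha f(0)y/N)^{1/m}$. Thus $Z$ and $k$ behave like positive multiples of $y^{p/m}$ and $y^{q/m}$, while $S\to q/m$.

As $y\to Y$, we have $\theta\to1$ and $g\to0$, so that $\phi\sim\beta Yg$ and $w$ are both $o(g^q)$. Hence $k\to\infty$, and $w'\sim-g^q$ by \eqref{ode}, that is, $(g^{1/\mu})'\to-1/(m\mu)$. It follows that, for some $a>0$,
$$
g\sim a(Y-y)^\mu,\qquad f\sim\frac a\omega(Y-y)^\omega,\qquad E\sim-\frac{\mu Y}{Y-y},\qquad Z\sim\frac{\omega Y}{Y-y},
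$$
and $S\sim(1-q)\mu Y/(Y-y)$ by \eqref{S}. Since $\mu=\omega/(p-q)>1$ and $g'=gE/y$, we obtain \eqref{fb} and the regularity of $f$.

These expansions and the positivity of $S$ also show that $Z/(y^\gamma kS)$ is bounded on $(0,Y)$. In other words, $g/f\le C_0y^\gamma k'$, and an integration gives the last inequality in \eqref{key}. Finally, $0<Q<\omega+Z=1/(\beta h)$ by \eqref{Emu}, so that
$$
0<-h'=\frac{\beta h^2ZQ}y\le\frac{hZ}y\le\frac gf,
$$
which gives the other two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.ss}: existence]
Since $\alpha>\max\{1,\beta\}$, the function $z(t,x):=U(T-t,x)$ is $C^1$-smooth, and $\cL z=0$ where $\nabla z\ne0$. Its critical points are its zeros, where $\partial_tz=0$, and the points $(t,0)$ with $t<T$. At the latter, $\partial_tz<0$ and $z(t,x)\le z(t,0)-c|x|^{p'}$ for small $|x|$. By Lemma~\ref{lem.bar}, $z$ is a solution.
\end{proof}

\section{Single point extinction}\label{sec.single}

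In this section $u$ is as in Theorem~\ref{th.main}. Then $u(t_0)$ is compactly supported, so that $T_e<\infty$. We apply Theorem~\ref{th.inst}(a) to $u(t_0+\cdot)$ and move the origin of time slightly beyond $t_0$. We may thus assume that, for some $\bar R>0$,
$$
\cP(t)=B(0,R(t)),\qquad 0<R(t)\le\bar R,\qquad t\in[0,T_e).
$$

\subsection{A two-point maximum principle}

For $r\ge0$, the map $\tau\mapsto U(\tau,r)$ vanishes for $\tau\le(r/Y)^{1/\beta}$ and then increases strictly to infinity, since $\partial_\tau U=\tau^{\alpha-1}\phi$. We define $\Psi(r,v)$ for $v\ge0$ by
$$
U(\Psi(r,v),r)=v,\qquad \Psi(r,v)\ge(r/Y)^{1/\beta}.
$$
The function $\Psi$ is continuous, strictly increasing in each variable, and smooth for $r,v>0$. Since $U(\tau,r)\ge\tau^\alpha f(Y/2)$ for $r\le Y\tau^\beta/2$,
\begin{equation}\label{Psi}
\Psi(r,v)\le C\big(r^{1/\beta}+v^{1/\alpha}\big).
\end{equation}
For $\lambda>0$, we set
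$$
\zeta_\lambda(t,r):=\Psi\Big(r,\frac{u(t,r)}\lambda\Big),\qquad \Theta_\lambda(t):=\sup_{0\le r<R(t)}\zeta_\lambda(t,r).
$$
Thus $\zeta_\lambda(t,r)$ labels the leaf $\lambda U(\tau,\cdot)$ which passes through $(r,u(t,r))$. For $\lambda\ne1$, we define
$$
D_\lambda(t):=\sup\big\{\zeta_\lambda(t,r_+)-\zeta_\lambda(t,r_-):\ 0\le r_+<R(t),\ r_-\ge0,\ (\lambda-1)(r_--r_+)\ge0\big\},
$$
so that $0\le D_\lambda\le\Theta_\lambda$. If $\lambda<1$, then $D_\lambda(t)=0$ means that $\zeta_\lambda(t,\cdot)$ is non-increasing on $[0,R(t))$. If $\lambda>1$, it means that $\zeta_\lambda(t,\cdot)$ is non-decreasing on $[0,R(t))$, hence on $[0,\infty)$.

We first check that the leaves can serve as test functions. Given a smooth positive function $\lambda(t)$, let
$$
\Gamma(t,\tau,y):=\lambda'(t)\,\tau\,(1-h(y))-\lambda(t)^m-\big(\lambda(t)^q-\lambda(t)^m\big)k(y),\qquad y\in[0,Y).
$$

\begin{lemma}\label{lem.test}
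Let $\lambda$ and $\xi$ be smooth and positive near $t_0\in(0,T_e)$, and let $x_0\in\real^N$. Set
$$
\psi(t,x):=\lambda(t)\,U\Big(\frac{\xi(t)}{\lambda(t)},x\Big),\qquad \tau:=\frac{\xi(t_0)}{\lambda(t_0)},\qquad y:=|x_0|\tau^{-\beta}.
$$
\begin{itemize}
\item[(a)] If $y\le Y$ and $u-\psi-\e t$ has a local maximum at $(t_0,x_0)$ for some $\e>0$, then $y<Y$ and $\xi'(t_0)\le\Gamma(t_0,\tau,y)$.
\item[(b)] If $y<Y$ and $u-\psi$ has a local minimum at $(t_0,x_0)$, then $\xi'(t_0)\ge\Gamma(t_0,\tau,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<y<Y$ and $P:=\tau^{\alpha-1}\phi(y)>0$. At $(\tau,x_0)$,
$$
\partial_\tau U=P,\qquad U=\tau hP,\qquad |\nabla U|^q=kP,\qquad -\Delta_pU=(1-k)P.
$$
Therefore
\begin{equation}\label{Lpsi}
\cL\psi(t_0,x_0)=P\big[\xi'(t_0)-\Gamma(t_0,\tau,y)\big].
\end{equation}
As $\psi$ is smooth near $(t_0,x_0)$ with $\nabla\psi\ne0$, both claims follow in this case.

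Assume that $y=Y$ in (a). Then $\psi(t_0,x_0)=0$ and, by \eqref{fb}, $\psi(t,x)\le C(|x-x_0|^\omega+(t-t_0)^2)$ near $(t_0,x_0)$. So $u-\e t-C(|x-x_0|^\omega+(t-t_0)^2)$ has a local maximum at $(t_0,x_0)$. This test function is admissible because $\omega>p'$, and we obtain $\e\le0$, a contradiction.

It remains to consider $y=0$. The behavior of $g$ at $0$ shows that
$$
\psi(t,x)=\psi(t,0)-(a+o(1))|x|^{p'}\quad\text{ as }(t,x)\to(t_0,0),
$$
where $N(p'a)^m=\lambda(t_0)^m\tau^{\alpha-1}\phi(0)$. Hence
$$
\partial_t\psi(t_0,0)+N(p'a)^m=\tau^{\alpha-1}\phi(0)\big[\xi'(t_0)-\Gamma(t_0,\tau,0)\big].
$$
Suppose that this quantity is positive in case (a). Set $b:=\partial_t\psi(t_0,0)+\e$, choose $a'\in(0,a)$ with $b+N(p'a')^m>0$, and let
$$
\Pi(t,x):=u(t_0,0)+b(t-t_0)+K(t-t_0)^2-a'|x|^{p'}.
$$
For $K$ large, $u<\Pi$ on a small closed cylinder centered at $(t_0,0)$, except at the center. By \eqref{parab} and Lemma~\ref{lem.bar}(b), $\Pi$ is a supersolution there if the cylinder is small enough. For some $\eta>0$ we have $u\le\Pi-\eta$ on the parabolic boundary, and thus at the center, which is absurd.

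If the quantity is negative in case (b), we take $b:=\partial_t\psi(t_0,0)$ and $a'>a$ with $b+N(p'a')^m<0$, and replace $K$ by $-K$. Then $b<0$, so that $\Pi$ is a subsolution near $(t_0,0)$ by Lemma~\ref{lem.bar}(a). Comparing $u$ with $\Pi+\eta$ gives a contradiction in the same way.
\end{proof}

\begin{proposition}\label{prop.two}
Let $0\le t_1<t_2\le T_e$, and let $\lambda$ be a smooth function on $[t_1,t_2)$ with values either in $(0,1)$ or in $(1,\infty)$. Assume that, on $[t_1,t_2)$,
\begin{equation}\label{cond}
(1-\lambda)\lambda'\ge0,\qquad 2C_0\,R(t)^\gamma\,\Theta_{\lambda(t)}(t)^{1-\beta\gamma}\,|\lambda'|\le|\lambda^q-\lambda^m|.
\end{equation}
Then $\lambda(t)D_{\lambda(t)}(t)\le\lambda(t_1)D_{\lambda(t_1)}(t_1)$ for $t\in[t_1,t_2)$.
\end{proposition}

\begin{proof}
Let $d\ge0$ be the right-hand side, and assume that the inequality fails at some time. Reducing $t_2$, we may suppose that $t_2<T_e$ and that $\lambda$ is smooth, positive, and different from $1$ on $[t_1,t_2]$.

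\medskip

\noindent\emph{Step 1: Doubling the variables.} For $\e>0$, set
$$
\tau_+(t,r):=\Psi\Big(r,\frac{u(t,r)-\e(1+t)}{\lambda(t)}\Big),\qquad \tau_-(s,r):=\Psi\Big(r,\frac{u(s,r)+\e}{\lambda(s)}\Big),
$$
and
$$
\Phi(t,s,r_+,r_-):=\lambda(t)\tau_+(t,r_+)-\lambda(s)\tau_-(s,r_-)-\frac\e{t_2-t}.
$$
The function $\Phi$ is considered for $t\in[t_1,t_2)$, $s\in[t_1,t_2]$, and $r_\pm\ge0$ such that $u(t,r_+)\ge\e(1+t)$ and $(\lambda-1)(r_--r_+)\ge0$. We fix $\e$ so small that the supremum of $\Phi$ on $\{t=s\}$ exceeds $d$.

Since $r_+\le\bar R$, and $\Phi\to-\infty$ as $r_-\to\infty$ or $t\to t_2$, the function $\Phi-j(t-s)^2$ attains its maximum for each integer $j\ge1$. As usual \cite[Lemma~3.1]{CIL}, a subsequence of maximum points converges to a maximum point $(\bar t,\bar t,\bar r_+,\bar r_-)$ of $\Phi$ on $\{t=s\}$. Write $\bar\tau_\pm:=\tau_\pm(\bar t,\bar r_\pm)$ and $\bar y_\pm:=\bar r_\pm\bar\tau_\pm^{-\beta}$. We have $\tau_+\le\zeta_\lambda\le\tau_-$ wherever $\tau_+$ is defined, and the maximum exceeds $d$. Therefore
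$$
t_1<\bar t<t_2,\qquad \bar r_+\ne\bar r_-,\qquad 0<\bar\tau_-<\bar\tau_+\le\Theta_{\lambda(\bar t)}(\bar t),\qquad \bar y_-<Y,\qquad \bar y_+\le Y.
$$
Moreover $\bar r_+<R(\bar t)$. Also $\bar r_-\le R(\bar t)$, because $\tau_-(\bar t,\cdot)$ is strictly increasing on $[R(\bar t),\infty)$.

\medskip

\noindent\emph{Step 2: The viscosity inequalities.} Let $(t,s,r_+,r_-)$ be the maximum point for a large $j$ in the subsequence. Let $\tau_\pm$ and $y_\pm=r_\pm\tau_\pm^{-\beta}$ denote the corresponding values. The constraint relating $r_+$ and $r_-$ is not active. Freezing $(s,r_-)$, we obtain, for $(t',r)$ near $(t,r_+)$,
$$
u(t',r)\le\e(1+t')+\lambda(t')\,U\Big(\frac{\xi(t')}{\lambda(t')},r\Big),\qquad \xi(t'):={\rm const}+\frac\e{t_2-t'}+j(t'-s)^2,
$$
where the constant is fixed by $\xi(t)=\lambda(t)\tau_+$. Indeed, this follows from maximality where $u(t',r)\ge\e(1+t')$, and it is obvious elsewhere. Equality holds at $(t,r_+)$. By Lemma~\ref{lem.test}(a), $y_+<Y$ and
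$$
\frac\e{(t_2-t)^2}+2j(t-s)\le\Gamma(t,\tau_+,y_+).
$$
Freezing $(t,r_+)$ instead, we see that $u+\e$ is touched from below at $(s,r_-)$ by the leaf corresponding to $\xi(s')={\rm const}-j(t-s')^2$. Lemma~\ref{lem.test}(b) gives $2j(t-s)\ge\Gamma(s,\tau_-,y_-)$. Hence
\begin{equation}\label{visc}
\frac\e{(t_2-t)^2}\le\Gamma(t,\tau_+,y_+)-\Gamma(s,\tau_-,y_-).
\end{equation}

\medskip

\noindent\emph{Step 3: Passing to the limit.} We relabel the triples $(\bar r_\pm,\bar\tau_\pm,\bar y_\pm)$ as $(r_i,\tau_i,y_i)$, $i=1,2$, in such a way that $r_1<r_2$. We claim that $y_1<y_2<Y$ and
\begin{equation}\label{tau}
\tau_2-\tau_1\le\tau_2\Lambda,\qquad \Lambda:=\log\frac{f(y_1)}{f(y_2)}.
\end{equation}
If $\lambda>1$, the index $2$ corresponds to the sign $-$. Then $\tau_2<\tau_1$ and $r_1<r_2$, and the claim is immediate.

If $\lambda<1$, the index $2$ corresponds to the sign $+$. Since $\lambda^q>\lambda^m$ and $k(y)\to\infty$ as $y\to Y$, the equality $y_2=Y$ would send the right-hand side of \eqref{visc} to $-\infty$ as $j\to\infty$. Thus $y_2<Y$. The radial monotonicity of $u$ gives $\tau_2^\alpha f(y_2)\le\tau_1^\alpha f(y_1)$. As $\tau_2>\tau_1$, it follows that $y_1<y_2$ and
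$$
1-\frac{\tau_1}{\tau_2}\le\log\frac{\tau_2}{\tau_1}\le\frac\Lambda\alpha\le\Lambda,
$$
which proves the claim.

We now let $j\to\infty$ in \eqref{visc} and use the first condition in \eqref{cond}. With $h_i:=h(y_i)$ and $k_i:=k(y_i)$, we obtain in both cases, at time $\bar t$,
$$
0<|\lambda'|\big[(\tau_2-\tau_1)(1-h_1)+\tau_2(h_1-h_2)\big]-|\lambda^q-\lambda^m|\,(k_2-k_1).
$$
By \eqref{tau} and \eqref{key}, the bracket is at most
$$
2\tau_2\Lambda\le2C_0\,r_2^\gamma\,\tau_2^{1-\beta\gamma}(k_2-k_1)\le2C_0\,R(\bar t)^\gamma\,\Theta_{\lambda(\bar t)}(\bar t)^{1-\beta\gamma}(k_2-k_1).
$$
This contradicts the second condition in \eqref{cond}.
\end{proof}

Constant functions $\lambda$ satisfy \eqref{cond}. Consequently,
\begin{equation}\label{persist}
D_\lambda(t_1)=0\quad\Longrightarrow\quad D_\lambda(t)=0\ \text{ for all }t\in[t_1,T_e).
\end{equation}

\subsection{Lower and upper bounds for the slope}

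The next lemma shows that the evolution itself creates a lower bound for the slope. This is why no non-degeneracy of $u_0$ has to be assumed.

\begin{lemma}\label{lem.low}
For each $t\in(0,T_e)$ there is $\lambda\in(0,1/2]$ such that $D_\lambda(t)=0$.
\end{lemma}

\begin{proof}
By \eqref{Psi}, $\Theta_\lambda\le C\lambda^{-1/\alpha}$ on $[0,T_e)$ for $\lambda\in(0,1)$. Set $\nu:=q+(1-\beta\gamma)/\alpha$, which lies in $(0,1)$ by \eqref{gam}. Let $\lambda(t):=(\eta t)^{1/(1-\nu)}$, so that $\lambda'=\eta\lambda^\nu/(1-\nu)$. For $\eta>0$ small, we have $\lambda\le1/2$ on $(0,T_e)$ and
$$
2C_0R^\gamma\Theta_\lambda^{1-\beta\gamma}\lambda'\le C\eta\lambda^q\le(1-2^{q-m})\lambda^q\le\lambda^q-\lambda^m.
$$
Proposition~\ref{prop.two} then gives, for $0<s<t<T_e$,
$$
\lambda(t)D_{\lambda(t)}(t)\le\lambda(s)\Theta_{\lambda(s)}(s)\le C\lambda(s)^{1-1/\alpha}.
$$
Since $\alpha>1$, the right-hand side tends to zero as $s\to0$.
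\end{proof}

The function $\zeta=\zeta_\lambda(t,\cdot)$ is locally Lipschitz continuous in $(0,R(t))$. Differentiating $u=\lambda U(\zeta,r)$, we find, with $y=r\zeta^{-\beta}$,
\begin{equation}\label{slope}
\lambda\zeta^{\alpha-1}\phi(y)\,\partial_r\zeta=\lambda\zeta^{\alpha-\beta}g(y)-|\partial_ru|\quad\text{ a.e. in }(0,R(t)).
\end{equation}

\begin{lemma}\label{lem.up}
There are $t_1\in(0,T_e)$ and $\lambda\ge2$ such that $D_\lambda(t_1)=0$.
\end{lemma}

\begin{proof}
We bound $\partial_tu$ by the scaling argument of B\'enilan and Crandall \cite{BC81}. For $\rho$ close to $1$, the function $u_\rho(t,x):=\rho^{-\alpha}u(\rho t,\rho^\beta x)$ solves \eqref{eq1}. Since $u_0$ is Lipschitz continuous and compactly supported, $\|u_\rho(0)-u_0\|_\infty\le C|\rho-1|$. By comparison, the same bound holds at all times. The uniform bounds on $\nabla u$ and on the support then give $|u(\rho t,x)-u(t,x)|\le C|\rho-1|$, so that $|\partial_tu|\le C/t$.

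It follows that $-\Delta_pu\le C/t$ in the sense of distributions. Integrating over balls, we get $|\partial_ru|^m\le Cr/t$ for almost every $(t,r)$. Together with \eqref{grad}, this provides $t_1\in(0,T_e)$ such that, at time $t_1$ and for almost every $r$,
$$
|\partial_ru|\le C\min\big\{r^{1/m},u^{1/(p-q)}\big\}\le Cr^{1/m}u^{1/(p-q)}.
$$
The last inequality holds because $u(t_1,0)>0$, so that the larger of $r^{1/m}$ and $u^{1/(p-q)}$ is bounded away from zero.

For $\lambda\ge1$ and $r<R(t_1)$, \eqref{Psi} gives $\zeta_\lambda\le C$, and thus $y\ge cr$, with constants independent of $\lambda$. By \eqref{fb} and the identity $u=\lambda\zeta_\lambda^\alpha f(y)$,
$$
\lambda\zeta_\lambda^{\alpha-\beta}g(y)\ge c\lambda\,y^{1/m}\big(\zeta_\lambda^\alpha f(y)\big)^{1/(p-q)}\ge c\lambda^{1/\omega}r^{1/m}u^{1/(p-q)}.
$$
Hence the right-hand side of \eqref{slope} is non-negative for $\lambda$ large.
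\end{proof}

\subsection{Convergence to self-similarity}

\begin{proof}[Proof of Theorem~\ref{th.main}]
\emph{Step 1: From slopes to rates.} Assume that $D_{\lambda_-}(t)=D_{\lambda_+}(t)=0$ for some $t\in(0,T_e)$ and $0<\lambda_-<1<\lambda_+$. Set
$$
A_\pm:=\zeta_{\lambda_\pm}(t,0)=\Big(\frac{u(t,0)}{\lambda_\pm f(0)}\Big)^{1/\alpha},\qquad \chi:=\frac{A_-}{A_+}=\Big(\frac{\lambda_+}{\lambda_-}\Big)^{1/\alpha}.
$$
For $\lambda\in[\lambda_-,\lambda_+]$, the monotonicity of $\zeta_{\lambda_\pm}(t,\cdot)$ gives
$$
\zeta_\lambda\ge\zeta_{\lambda_+}\ge A_+\ \text{ on }[0,\infty),\qquad \zeta_\lambda\le\zeta_{\lambda_-}\le A_-\ \text{ on }[0,R(t)).
$$
Taking $\lambda=1$, we obtain $U(A_+,\cdot)\le u(t)\le U(A_-,\cdot)$. The comparison principle then implies $A_+\le T_e-t\le A_-$. Therefore
\begin{equation}\label{s1}
U\Big(\frac{T_e-t}\chi,\cdot\Big)\le u(t)\le U\big(\chi(T_e-t),\cdot\big)
\end{equation}
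and, for $\lambda\in[\lambda_-,\lambda_+]$,
\begin{equation}\label{s2}
\frac{T_e-t}\chi\le\zeta_\lambda(t,\cdot)\le\chi(T_e-t)\ \text{ on }[0,R(t)),\qquad R(t)^\gamma\,\Theta_\lambda(t)^{1-\beta\gamma}\le Y^\gamma\chi\,(T_e-t).
\end{equation}

\medskip

\noindent\emph{Step 2: Driving $\lambda_\pm$ to $1$.} By Lemmas~\ref{lem.low} and~\ref{lem.up}, there are $t_1\in(0,T_e)$, $\lambda_-^0\le1/2$, and $\lambda_+^0\ge2$ such that $D_{\lambda_\pm^0}(t_1)=0$. By \eqref{persist}, the bounds \eqref{s2} hold for all $t\in[t_1,T_e)$ and $\lambda\in[\lambda_-^0,\lambda_+^0]$, with $\chi=\chi_0:=(\lambda_+^0/\lambda_-^0)^{1/\alpha}$. Since $q\ne m$, we can choose $\delta>0$, depending only on $N$, $p$, $q$, and $\lambda_\pm^0$, such that
$$
2C_0Y^\gamma\chi_0\,\delta\,|\lambda-1|\le|\lambda^q-\lambda^m|,\qquad \lambda\in[\lambda_-^0,\lambda_+^0].
$$
The functions
$$
\lambda_\pm(t):=1+(\lambda_\pm^0-1)\Big(\frac{T_e-t}{T_e-t_1}\Big)^\delta
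$$
satisfy $(T_e-t)\lambda_\pm'=\delta(1-\lambda_\pm)$, hence \eqref{cond}. By Proposition~\ref{prop.two},
\begin{equation}\label{final}
D_{\lambda_\pm(t)}(t)=0,\qquad t\in[t_1,T_e).
\end{equation}
The functions $\lambda_-$ and $\lambda_+$ pass through the values $1/2$ and $2$, respectively. By \eqref{persist}, $D_{1/2}$ and $D_2$ thus both vanish near $T_e$. We may therefore repeat the argument with a larger $t_1$ and with $\lambda_-^0=1/2$ and $\lambda_+^0=2$. This gives \eqref{final} with $\delta$ depending only on $N$, $p$, and $q$.

\medskip

\noindent\emph{Step 3: Conclusion.} We apply Step~1 with $\lambda_\pm=\lambda_\pm(t)$, for which $\chi\le1+C(T_e-t)^\delta$. Then \eqref{s1} gives \eqref{sandwich}. This implies the expansions of $R(t)$ and $\|u(t)\|_\infty$, the identity $\mathcal E(u)=\{0\}$, and the $L^\infty$-part of \eqref{conv}.

For the gradient, write $\zeta_\pm:=\zeta_{\lambda_\pm(t)}(t,r)$. By \eqref{slope} and \eqref{final},
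$$
\lambda_-\zeta_-^{\alpha-\beta}g(r\zeta_-^{-\beta})\le|\partial_ru(t,r)|\le\lambda_+\zeta_+^{\alpha-\beta}g(r\zeta_+^{-\beta})\quad\text{ a.e. in }(0,R(t)).
$$
By \eqref{s2}, both $\lambda_\pm$ and $\zeta_\pm/(T_e-t)$ equal $1+O((T_e-t)^\delta)$, uniformly in $r$. Since $g$ is Lipschitz continuous,
$$
\big|(T_e-t)^{\beta-\alpha}|\partial_ru(t,r)|-g\big(r(T_e-t)^{-\beta}\big)\big|\le C(T_e-t)^\delta
$$
for almost every $r<R(t)$. For $r>R(t)$, we have $\partial_ru=0$ and $r(T_e-t)^{-\beta}\ge Y\chi^{-\beta}$, so that the same bound holds because $g$ vanishes on $[Y,\infty)$. This proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.ss}: uniqueness]
Let $\tilde f$ be a non-zero, non-increasing, compactly supported Lipschitz profile such that $(1-t)_+^\alpha\tilde f(|x|(1-t)^{-\beta})$ solves \eqref{eq1}. Theorem~\ref{th.main} applies to this solution, with $T_e=1$. The left-hand side of \eqref{conv} is then independent of $t$, and thus $\tilde f=f$.
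\end{proof}

\section{Upper bound at the extinction time}\label{sec.ub}

\begin{proof}[Proof of Proposition~\ref{prop.ub}]
By Proposition~\ref{prop.wp}(b), $T_e<\infty$. Fix $t_1\in(t_0,T_e)$. By \eqref{grad} applied to $u(t_0+\cdot)$, there is $L>0$ such that $\|\nabla u^{1/\omega}(t)\|_\infty\le L$ for $t\ge t_1$. Let $t\in[t_1,T_e)$. By Theorem~\ref{th.inst}(a), $u(t)$ is compactly supported, so that $M:=\|u(t)\|_\infty$ is attained at some point $x_t$. Then
$$
u(t)\ge2^{-\omega}M\quad\text{ in }B\Big(x_t,\frac{M^{1/\omega}}{2L}\Big).
$$
Since $\beta/\alpha=1/\omega$, it follows that $u(t)\ge U(cM^{1/\alpha},\cdot-x_t)$ in $\real^N$, for some $c>0$ depending only on $L$ and $f$. By the comparison principle, $T_e-t\ge cM^{1/\alpha}$. This is the desired bound for $t\ge t_1$. For $t\le t_1$, it follows from $u\le\|u_0\|_\infty$.
\end{proof}

\end{document}
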